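# A short proof of Beluhov's theorem on powers of 2 in lattice walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beluhov found, for every $d$, a sharp lower bound for the exponent of 2 in the number of closed $2n$-step walks in $\mathbb Z^d$, together with all cases of equality. We give a short, self-contained proof of the full theorem that treats all dimensions at once. The idea is to take the logarithm of the generating function. Its coefficients do not depend on $d$, apart from a common factor, and they satisfy a quadratic recurrence that can be estimated term by term.

## 1. Introduction

Let $W_d(n)$ be the number of walks in $\mathbb Z^d$ with $2n$ unit steps that begin and end at the origin. Write $\nu(m)$ for the exponent of 2 in $m$, also called its valuation, with $\nu(0)=\infty$. Write $s(m)$ for the number of 1s in the binary expansion of $m$. Call a positive integer a *run* if these 1s are consecutive, that is, if its binary expansion is $1\cdots10\cdots0$, possibly with no 0s.

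**Theorem (Beluhov [2]).** *Let $d$ and $n$ be positive integers.*

- **(a)** *If $\nu(d)=0$, then $\nu(W_d(n))=s(n)$.*
- **(b)** *If $\nu(d)=1$, then $\nu(W_d(n))=2s(n)$.*
- **(c)** *If $\nu(d)=2$, then $\nu(W_d(n))\ge 3s(n)$, with equality if and only if the binary expansion of $n$ has no two adjacent 1s.*
- **(d)** *If $\nu(d)\ge3$, then $\nu(W_d(n))\ge 3s(n)+\nu(d)-2$, with equality if and only if $n$ is a run.*

### Previous work

As noted in [2], the weaker bound $\nu(W_d(n))\ge2s(n)$ for even $d$ follows from work of Delaygue [5]. The only proofs of the full theorem that I know of are the two in [2]. There, (a) and (b) have short direct proofs, and the difficulty lies in (c) and (d).

- The first proof splits a multinomial sum according to the binary digit patterns of its indices ("abacus types"). It develops reduction formulas for the resulting sums, using symmetric polynomials and odd parts of factorials. It then obtains the equality cases from finite automata.
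- The second proof quotes a hypergeometric identity of Chan and Zudilin [4] to settle $d=4$. Three further arguments handle $\nu(d)=2$, then $d=8$, and then $\nu(d)\ge3$.

### What is new

The contribution of this note is a simpler proof. It consists of one lemma, proved by a short induction, and one count that yields (a)–(d) together. It uses no hypergeometric identity, no automata, and no reduction from one dimension to another. The only result quoted is Kummer's theorem.

The formal identities involved are known, and we rederive them. The integers $a_n$ below are, up to sign, those studied by Carlitz [3] (OEIS A002190); see also [1]. Their recurrence (2) is a case of the classical recurrence for the Rayleigh function [6]. Formula (3) is the moment–cumulant formula, which Moll and Vignat [7] applied to powers of Bessel functions. The device of counting the terms of least valuation is also used in [2]. The new step is to read the powers of 2 directly off (2) and transfer them to every dimension through (3).

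### Two standard facts

Call a sum $n=m_1+\dots+m_k$ *carry-free* if no two summands have a 1 in the same binary position.

**(K) Kummer's theorem.** We have
$$\nu\binom{n}{m_1,\dots,m_k}=s(m_1)+\dots+s(m_k)-s(n).$$
This number is zero if the sum is carry-free and positive otherwise. In particular, $\nu\binom{2m}{m}=s(m)$.

**(P) Parity.** If each term of a finite sum of integers has valuation at least $e$, then so does the sum. The sum has valuation exactly $e$ if and only if an odd number of its terms do.

## 2. The logarithm

A closed walk takes the same number $m_i$ of positive and negative steps along the $i$th axis. Therefore
$$
W_d(n)=\sum_{m_1+\dots+m_d=n}\frac{(2n)!}{m_1!^2\cdots m_d!^2}=(2n)!\,[x^n]F(x)^d,
\qquad F(x)=\sum_{m\ge0}\frac{x^m}{m!^2}. \tag{1}
$$
Define numbers $a_n$ by the formal power series
$$L(x)=\log F(x)=\sum_{n\ge1}a_n\frac{x^n}{n!^2}.$$

Let $\theta$ be the operator $G\mapsto xG'$. Clearly $\theta^2F=xF$, and substituting $F=e^L$ gives
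$$\theta^2L+(\theta L)^2=x.$$
Compare the coefficients of $x^n$ and multiply by $(n-1)!^2$. This gives $a_1=1$ and, for $n\ge2$,
$$
a_n=-\sum_{\substack{i+j=n\\ i,j\ge1}}b_{ij}\,a_ia_j,
\qquad
b_{ij}=\frac{ij}{n^2}\binom ni^2=\binom{n-1}{i}\binom{n-1}{j}. \tag{2}
$$
So the $a_n$ are integers. They begin $1,\,-1,\,4,\,-33,\,456,\,-9460$.

**Lemma.** *For all $n\ge1$ we have $\nu(a_n)\ge 2s(n)-2$, with equality if and only if $n$ is a run.*

*Proof.* We use induction on $n$. The case $n=1$ is clear, so let $n\ge2$. By symmetry, (2) expresses $-a_n$ as the sum of the terms $2b_{ij}a_ia_j$ with $i<j$ and, if $n$ is even, the term $b_{ii}a_i^2$ with $i=n/2$. We show that each term has valuation at least $2s(n)-2$, and we find when equality holds.

*Case 1: $i=j$.* Here $s(i)=s(n)$ and $b_{ii}=\frac14\binom{2i}{i}^2$. By (K), the term has valuation
$$2s(n)-2+2\nu(a_i)\ \ge\ 2s(n)-2.$$
Equality holds exactly when $a_i$ is odd. By induction, this happens exactly when $s(i)=1$, that is, when $n$ is a power of 2.

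*Case 2: $i<j$, and $i+j$ is not carry-free.* Here $s(i)+s(j)\ge s(n)+1$. By induction, the term has valuation at least
$$1+(2s(i)-2)+(2s(j)-2)\ \ge\ 2s(n)-1,$$
so equality never holds.

*Case 3: $i<j$, and $i+j$ is carry-free.* Here $\binom ni$ is odd, $\nu(i)\ne\nu(j)$, and $\nu(n)=\min(\nu(i),\nu(j))$. Hence
$$\nu(b_{ij})=\nu(i)+\nu(j)-2\nu(n)=|\nu(i)-\nu(j)|\ge1.$$
By induction, the term has valuation at least
$$1+1+(2s(i)-2)+(2s(j)-2)=2s(n)-2.$$
Equality holds exactly when $i$ and $j$ are runs whose lowest 1s are in adjacent positions. Since the two runs do not overlap, the one that starts lower must then be a single 1. So equality holds exactly when $n$ is a run with $s(n)\ge2$ and $i=2^{\nu(n)}$.

Altogether, exactly one term has valuation $2s(n)-2$ if $n$ is a run, and none does otherwise. The lemma follows from (P). ∎

## 3. Proof of the theorem

Put $c_m=d\binom{2m}{m}a_m$, so that
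$$F(x)^d=e^{dL(x)}=\prod_{m\ge1}\exp\!\Big(c_m\frac{x^m}{(2m)!}\Big).$$
Expanding the product and using (1), we get
$$
W_d(n)=\sum_{\lambda}N_\lambda\,c_{m_1}\cdots c_{m_k},
\qquad
N_\lambda=\frac{1}{\prod_m r_m!}\binom{2n}{2m_1,\dots,2m_k}. \tag{3}
$$
Here $\lambda=(m_1,\dots,m_k)$ ranges over the unordered partitions of $n$ into positive parts, and $r_m$ is the number of parts equal to $m$.

The number $N_\lambda$ is an integer, because it counts the partitions of a $2n$-element set into blocks of sizes $2m_1,\dots,2m_k$. If $\lambda$ is carry-free, then its parts are distinct, so $N_\lambda$ is odd by (K).

Put
$$v=\nu(d),\qquad \alpha=\min(v+1,\,3),\qquad \delta=\max(v-2,\,0).$$
Then $\alpha+\delta=v+1$, and in each of (a)–(d) the right-hand side is $\alpha s(n)+\delta$. By the Lemma and (K),
$$
\nu(c_m)\ \ge\ v+3s(m)-2\ =\ \alpha s(m)+\delta+(3-\alpha)\big(s(m)-1\big),
$$
with equality if and only if $m$ is a run. The last summand is nonnegative. Therefore each term of (3) satisfies
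$$
\nu(N_\lambda\,c_{m_1}\cdots c_{m_k})\ \ge\ \alpha\big(s(m_1)+\dots+s(m_k)\big)+k\delta\ \ge\ \alpha s(n)+\delta .
$$
Equality holds throughout if and only if all three of the following conditions are met:

1. $\lambda$ is carry-free and every part is a run.
2. If $v\le1$ (that is, $\alpha<3$), then every part is a power of 2.
3. If $v\ge3$ (that is, $\delta>0$), then there is only one part.

By (P), we have $\nu(W_d(n))\ge\alpha s(n)+\delta$, with equality if and only if the number of such partitions is odd. It remains to count them.

**If $v\le1$,** there is exactly one, namely the binary expansion of $n$. This proves (a) and (b).

**If $v=2$,** we must divide the 1s of $n$ into groups of consecutive 1s. This amounts to deciding, independently for each pair of adjacent 1s, whether to cut between them. If there are $t$ such pairs, the count is $2^t$, which is odd exactly when $t=0$. This proves (c).

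**If $v\ge3$,** the only candidate is $\lambda=(n)$, and it qualifies exactly when $n$ is a run. This proves (d). ∎

## 4. Remarks

**An example.** For $n=3$, formula (3) reads
$$W_d(3)=80d-180d^2+120d^3.$$
The three terms come from the partitions $3$, $2+1$ and $1+1+1$, and their valuations are $4+v$, $2+2v$ and $3+3v$. The second term alone has least valuation when $v\le1$, and the first alone when $v\ge3$. When $v=2$ these two tie, so the bound $3s(3)=6$ is not attained. Indeed, $W_4(3)=5120=2^{10}\cdot5$.

**Other exponents.** Formula (3) shows that $W_d(n)$ is a polynomial in $d$, and the estimates in Section 3 depend on $d$ only through $\nu(d)\ge0$. So the theorem holds, with the same proof, for $(2n)!\,[x^n]F(x)^d$ with $d$ any nonzero 2-adic integer. This includes all negative integers.

**Why the logarithm is natural.** The coefficient of $d$ in this polynomial is $\binom{2n}{n}a_n$. The Lemma is thus the limiting form of part (d) as $\nu(d)\to\infty$. The second proof in [2] works upward from $d=4$. We start instead from the limit, where the recurrence (2) is available.
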